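# A short proof of Oh's small cap decoupling theorem for the moment curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh proved sharp $\ell^p$ decoupling for the moment curve in $\mathbb R^n$, into arcs of length $\delta$, on balls of radius $\delta^{-\lceil n/2\rceil}$, for $2\le p\le p_n$. His proof passes through decoupling for two-dimensional surfaces. We give a short proof of the full theorem that uses only ordinary decoupling for moment curves of degree at most $\lceil n/2\rceil$.

## 1. Introduction

Fix $n\ge 3$ and put
$$r=\lceil n/2\rceil,\qquad s=\lfloor n/2\rfloor,\qquad p_n=r(r+1)+s(s+1).$$
Thus $p_n=2k(k+1)$ if $n=2k$, and $p_n=2(k+1)^2$ if $n=2k+1$. Write $\gamma_d(t)=(t,\dots,t^d)$, $\gamma=\gamma_n$, and
$$E_If(x)=\int_I f(t)e^{ix\cdot\gamma(t)}\,dt .$$
For a ball $B$ with centre $c_B$ and radius $R$, let $w_B(x)=(1+|x-c_B|/R)^{-100n}$.

**Theorem 1** (Oh [Oh, Theorem 1.1]). *Let $2\le p\le p_n$, $\epsilon>0$ and $0<\delta\le1$. For every ball $B\subset\mathbb R^n$ of radius $\delta^{-r}$ and every integrable $f:[0,1]\to\mathbb C$,*
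$$\|E_{[0,1]}f\|_{L^p(w_B)}\le C_{n,p,\epsilon}\,\delta^{-(\frac12-\frac1p)-\epsilon}\Big(\sum_{\Delta}\|E_\Delta f\|_{L^p(w_B)}^p\Big)^{1/p},$$
*where $\Delta$ runs over the intervals $[j\delta,(j+1)\delta]\cap[0,1]$.*

### Earlier work

Bourgain, Demeter and Guth [BDG] proved decoupling for $p\le n(n+1)$ on the much larger balls of radius $\delta^{-n}$. The case $n=4$ of Theorem 1 goes back to Bourgain [B], who iterated decoupling for the parabola in a bilinear setting, and to Bourgain and Demeter [BD2], who used surfaces in $\mathbb R^4$.

To my knowledge, Oh's is the only previous proof for all $n$. It turns a product of two extension operators into the extension operator of a surface by the substitution $(t,t')\mapsto(t+t',t^2+t'^2)$. A long linear-algebra computation puts this surface in a normal form at every point. The surface is then decoupled by perturbing the theorem of Guo and Zorin-Kranich [GZ] on two-dimensional moment manifolds. A broad–narrow argument, which also uses [BDG], finishes the proof.

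For $n=3$, the larger range $p\le10$ is known by harder methods (Jung [J], Guth and Maldague [GM]). Glidewell [G] has related estimates in $\mathbb R^4$. Jeong and Oh [JO] recently proved sharp small cap decoupling for all $n\ge4$, using wave envelope estimates in a paper of over sixty pages. Their caps have only the last side thickened, whereas Theorem 1 thickens the last $n-r\geq 2$ sides. So their theorem, as stated, does not contain Theorem 1.

### The input

The *spectrum* of a function is its Fourier support, normalized so that $e^{ix\cdot\xi}$ has spectrum $\{\xi\}$. A *dyadic number* is an integer power of $2$. We write $\mathcal P_\ell(I)$ for the partition of a dyadic interval $I$ into dyadic intervals of length $\ell$.

**Theorem A** ([BDG]; [BD1] for $d=2$; Plancherel for $d=1$). *Let $d\ge1$, $2\le q\le d(d+1)$ and $C_0,\epsilon>0$. Let $N\geq1$ be dyadic. For each $\theta\in\mathcal P_{1/N}([0,1])$, let $g_\theta$ be a Schwartz function on $\mathbb R^d$ with spectrum within $C_0N^{-d}$ of $\gamma_d(\theta)$. Then*
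$$\Big\|\sum_\theta g_\theta\Big\|_q^q\le C_{d,q,C_0,\epsilon}\,N^{q/2-1+\epsilon}\sum_\theta\|g_\theta\|_q^q .$$

This is the standard Fourier-support form of the theorem from [BDG] that Oh also uses. See [GLYZ, Theorem 1.2] for a short proof at $q=d(d+1)$, and [GZ, Example 1.2] for the statement for all $q$. The value of $C_0$ is immaterial: split the $\theta$ into boundedly many arithmetic progressions and apply the theorem to each at a slightly coarser scale.

Applied directly on a ball of radius $\delta^{-r}$, Theorem A gives Theorem 1 only for $p\le r(r+1)$, which is about half the range.

### What is new

The new contribution is a proof of Theorem 1, at full strength, from Theorem A in degrees $d\le r$ and textbook inequalities. It needs no surface, nonlinear change of variables, normal form, determinant, or two-dimensional decoupling theorem.

The main observation is that $p_n$ is the sum of the critical exponents in the complementary degrees $r$ and $s$. We therefore give two separated arcs the exponents $r(r+1)$ and $s(s+1)$, which are unequal when $n$ is odd. An explicit affine map turns either arc into a moment curve of the matching degree while almost collapsing the other arc to a point. The two arcs can then be decoupled alternately.

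Several ideas are borrowed. Lemma 3 is a variant of the lower-degree decoupling lemma of Guo, Li, Yung and Zorin-Kranich [GLYZ, Section 3], which was inspired by Wooley [W]. We prove it from scratch, without their adapted weights or their decoupling for general curves. The iteration in Section 4 is in the spirit of Pramanik and Seeger [PS] and of Bourgain's argument for $n=4$ [B]. Section 5 is the broad–narrow argument of Bourgain and Guth [BG].

## 2. Reductions

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le C_{n,p}Y$. We write $X\lessapprox Y$ if $X\le C_{n,p,\epsilon}\delta^{-\epsilon}Y$ for every $\epsilon>0$. We will prove the following global form of Theorem 1.

**Theorem 2.** *Let $2\le p\le p_n$ and let $\delta\le1$ be dyadic. For each $\Delta\in\mathcal P_\delta([0,1])$, let $F_\Delta$ be a Schwartz function on $\mathbb R^n$ with spectrum within $\delta^r$ of $\gamma(\Delta)$. Then*
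$$\Big\|\sum_\Delta F_\Delta\Big\|_p^p\lessapprox\delta^{1-p/2}\sum_\Delta\|F_\Delta\|_p^p .$$

*Theorem 2 implies Theorem 1.* We may assume that $\delta$ is dyadic. Otherwise choose $\beta\in(\frac12,1)$ with $\beta\delta$ dyadic, substitute $t\mapsto\beta t$ and $x_j\mapsto\beta^{-j}x_j$, and extend $f$ by zero. The weight becomes comparable to that of a ball of radius $(\beta\delta)^{-r}$.

Let $R=\delta^{-r}$, and fix a nonzero Schwartz function $\phi$ with spectrum in the unit ball. Apply Theorem 2 to $F_\Delta(x)=\phi((x-z)/R)E_\Delta f(x)$, multiply by $R^{-n}w_B(z)$, and integrate in $z$. This gives Theorem 1 with the weight
$$\int|\phi(y)|^p\,w_B(x-Ry)\,dy .$$
That weight is comparable to $w_B(x)$, because $w_B(x-Ry)/w_B(x)$ lies between $(1+|y|)^{-100n}$ and $(1+|y|)^{100n}$. ∎

If $p\le4$, Theorem 2 follows by freezing $x_3,\dots,x_n$ and applying Theorem A with $d=2$, since $r\ge2$. From now on we assume $4\le p\le p_n$ and fix a splitting
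$$p=q_1+q_2,\qquad 2\le q_1\le r(r+1),\qquad 2\le q_2\le s(s+1).$$

The letters $I,J,H$, with or without primes, denote dyadic subintervals of $[0,1]$ of length at least $\delta$. Put
$$F_I=\sum_{\Delta\subset I}F_\Delta,\qquad S(I)=\sum_{\Delta\subset I}\|F_\Delta\|_p^p .$$
We will use the elementary bound
$$\|F_I\|_p^p\lesssim(|I|/\delta)^{p-2}S(I). \tag{1}$$
To prove it, fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,2]$. For $\Delta=[j\delta,(j+1)\delta]$, let $\Pi_\Delta$ be the Fourier multiplier $\chi(\xi_1/\delta-j)$, so that $\Pi_\Delta F_\Delta=F_\Delta$. The map $(g_\Delta)\mapsto\sum_{\Delta\subset I}\Pi_\Delta g_\Delta$ has norm $O(1)$ from $\ell^2L^2$ to $L^2$, and norm $O(|I|/\delta)$ from $\ell^\infty L^\infty$ to $L^\infty$. The Riesz–Thorin theorem gives (1).

For $q\in\{q_1,q_2\}$, define
$$M_q(I,J)=\sup_{v\in\mathbb R^n}\int_{\mathbb R^n}|F_I(x)|^{q}\,|F_J(x+v)|^{p-q}\,dx .$$
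Note that $M_{q_1}(I,J)=M_{q_2}(J,I)$.

## 3. Decoupling one factor

**Lemma 3.** *Let $(a,b,q)$ be $(r,s,q_1)$ or $(s,r,q_2)$. Suppose that $|I|,|J|\le\lambda\le\operatorname{dist}(I,J)$. Let $\ell\in[\delta,|I|]$ be a dyadic number with*
$$\max\Big\{\Big(\frac{|I|}\lambda\Big)^{a+1},\ \Big(\frac{|J|}\lambda\Big)^{b+1},\ \frac{\delta^r}{\lambda^n}\Big\}\le\Big(\frac\ell\lambda\Big)^a. \tag{2}$$
*Then*
$$M_q(I,J)\lessapprox\Big(\frac{|I|}{\ell}\Big)^{q/2-1}\sum_{I'\in\mathcal P_\ell(I)}M_q(I',J).$$

*Proof.* Let $c$ and $c+h$ be the left endpoints of $I$ and $J$, so that $\lambda\le|h|\le1$. The exponents $a+1$, $b+1$ and $n$ are all at least $a$, so (2) remains true when $\lambda$ is increased. We therefore replace $\lambda$ by $|h|$. Put $N=|I|/\ell$ and $\kappa=N^{-a}$.

*Step 1: an affine map.* For $1\le j\le a$, let $Q_j$ be the Taylor polynomial of order $a-1$ of $ju^{j-1}(1-u)^{-b}$ at $u=0$. Define $P_j$ by
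$$P_j(0)=0,\qquad P_j'(u)=(1-u)^bQ_j(u).$$
Then $\deg P_j\le a+b=n$, and for $|u|\le2$,
$$P_j(u)=u^j+O(|u|^{a+1}),\qquad P_j(u)=P_j(1)+O(|u-1|^{b+1}). \tag{3}$$

Every polynomial in $t$ of degree at most $n$ is an affine function of $\gamma(t)$. Hence there is an affine map $L(\xi)=A\xi+\xi_0$ from $\mathbb R^n$ to $\mathbb R^a$ with
$$L(\gamma(t))=\Big(\Big(\frac h{|I|}\Big)^jP_j\Big(\frac{t-c}h\Big)\Big)_{j=1}^a .$$
The factors $(h/|I|)^j$ have absolute value at most $(\lambda/|I|)^a$. The polynomials $P_j((t-c)/h)$ have coefficients $O(\lambda^{-n})$. Moreover, $u=(t-c)/h$ satisfies $|u|\le|I|/\lambda$ for $t\in I$, and $|u-1|\le|J|/\lambda$ for $t\in J$. Since $(\lambda/|I|)^a(\ell/\lambda)^a=\kappa$, the estimates (3) and the three conditions in (2) give
$$
\begin{aligned}
L(\gamma(t))&=\gamma_a\big((t-c)/|I|\big)+O(\kappa)&&(t\in I),\\
L(\gamma(t))&=L(\gamma(c+h))+O(\kappa)&&(t\in J),\\
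\|A\|\,\delta^r&=O(\kappa).
\end{aligned}
$$
Thus, for $I'\in\mathcal P_\ell(I)$, the map $L$ sends the spectrum of $F_{I'}$ to within $O(\kappa)$ of $\gamma_a(\theta)$, where $\theta=(I'-c)/|I|\in\mathcal P_{1/N}([0,1])$. It sends the spectrum of $F_J$ into a ball of radius $O(\kappa)$.

*Step 2: decoupling on slices.* Fix a nonzero Schwartz function $\psi$ on $\mathbb R^a$ with spectrum in the unit ball. For $x,v\in\mathbb R^n$, define Schwartz functions of $y\in\mathbb R^a$ by
$$g_{I'}(y)=e^{i\xi_0\cdot y}\psi(\kappa y)F_{I'}(x+A^{\mathsf T}y),\qquad G(y)=e^{i\xi_0\cdot y}\psi(\kappa y)F_J(x+v+A^{\mathsf T}y).$$
By Fourier inversion, their spectra lie within $\kappa$ of the images under $L$ of the spectra of $F_{I'}$ and $F_J$, respectively.

By Step 1, Theorem A with $d=a$ applies to the $g_{I'}$, and Bernstein's inequality gives $\|G\|_\infty^{p-q}\lesssim\kappa^a\|G\|_{p-q}^{p-q}$. Since $N\le\delta^{-1}$, we obtain
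$$\int_{\mathbb R^a}\Big|\sum_{I'}g_{I'}\Big|^q|G|^{p-q}\,dy\ \lessapprox\ N^{q/2-1}\kappa^a\sum_{I'}\|g_{I'}\|_q^q\,\|G\|_{p-q}^{p-q}.$$

Integrate this over $x\in\mathbb R^n$. By Fubini's theorem, the left side becomes
$$\kappa^{-a}\|\psi\|_p^p\int|F_I(x)|^q|F_J(x+v)|^{p-q}\,dx .$$
On the right, the integral of $\|g_{I'}\|_q^q\|G\|_{p-q}^{p-q}$ equals
$$\iint|\psi(\kappa y)|^q|\psi(\kappa z)|^{p-q}\Big(\int|F_{I'}(x)|^q\,|F_J(x+v+A^{\mathsf T}(z-y))|^{p-q}\,dx\Big)\,dy\,dz ,$$
which is $\lesssim\kappa^{-2a}M_q(I',J)$. The powers of $\kappa$ cancel. Taking the supremum over $v$ proves the lemma. ∎

## 4. Decoupling the two factors alternately

Write $M=M_{q_1}$.

**Proposition 4.** *If $|I|=|J|=\lambda\le\operatorname{dist}(I,J)$, then*
$$M(I,J)\lessapprox\delta^{1-p/2}\big(S(I)+S(J)\big).$$

*Proof.* Let $\eta=\min(1,\delta/\lambda^2)$. This number is dyadic, and $\eta\lambda\ge\delta$. For dyadic $\sigma\in[\eta,1]$, put
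$$T(\sigma)=\sigma^{2-p/2}\sum_{I'\in\mathcal P_{\sigma\lambda}(I)}\ \sum_{J'\in\mathcal P_{\sigma\lambda}(J)}M(I',J').$$
We must bound $T(1)=M(I,J)$.

*Step 1: one round.* We claim that for dyadic $\sigma,\tau$,
$$T(\sigma)\lessapprox T(\tau)\qquad\text{if }\ \eta\le\tau\le\sigma\le1\ \text{ and }\ \sigma^{r+1}\le\tau^r. \tag{4}$$
This is trivial if $\eta=1$. Otherwise, since $n\le2r$,
$$\delta^r/\lambda^n\le(\delta/\lambda^2)^r=\eta^r\le\tau^r\le\tau^s .$$
So the third condition in (2) holds with $\ell=\tau\lambda$, for both $a=r$ and $a=s$. We apply Lemma 3 twice to each term $M(I',J')$ of $T(\sigma)$.

* First write the term as $M_{q_2}(J',I')$ and split $J'$ into intervals $J''$ of length $\tau\lambda$, using $(a,b)=(s,r)$. The first two conditions in (2) read $\sigma^{s+1}\le\tau^s$ and $\sigma^{r+1}\le\tau^s$. They hold because $s\le r$ and $\tau\ge\sigma^{1+1/r}\ge\sigma^{1+1/s}$.
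* Then, in each resulting term $M_{q_1}(I',J'')$, split $I'$ into intervals of length $\tau\lambda$, using $(a,b)=(r,s)$. The conditions now read $\sigma^{r+1}\le\tau^r$ and $\tau^{s+1}\le\tau^r$. The first is assumed, and the second holds because $r\le s+1$.

The total cost is $\lessapprox(\sigma/\tau)^{q_2/2-1}(\sigma/\tau)^{q_1/2-1}=(\sigma/\tau)^{p/2-2}$. This proves (4).

*Step 2: iteration.* Given $\epsilon>0$, choose an integer $m\geq1$ with $(\frac r{r+1})^m\le\epsilon$. Let $\sigma_0=\eta$, and let $\sigma_{j+1}$ be the largest dyadic number not exceeding $\sigma_j^{r/(r+1)}$. Then (4) applies to each pair $(\sigma,\tau)=(\sigma_{j+1},\sigma_j)$, and $\sigma_m\ge2^{-m}\eta^\epsilon\ge2^{-m}\delta^\epsilon$.

The triangle and Hölder inequalities give $|F_I|^{q_1}\le\sigma^{1-q_1}\sum_{I'\in\mathcal P_{\sigma\lambda}(I)}|F_{I'}|^{q_1}$, and likewise for $|F_J|^{q_2}$. Hence $T(1)\le\sigma^{-p/2}T(\sigma)$. Take $\sigma=\sigma_m$, and then use (4) $m$ times, each with loss $\delta^{-\epsilon/m}$. We get
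$$T(1)\le C_{n,p,\epsilon}\,\delta^{-\epsilon p/2-\epsilon}\,T(\eta).$$
Since $\epsilon$ is arbitrary, $T(1)\lessapprox T(\eta)$.

*Step 3: the last scale.* For $|I'|=|J'|=\eta\lambda$, the inequality $X^{q_1}Y^{q_2}\le X^p+Y^p$ and (1) give
$$M(I',J')\le\|F_{I'}\|_p^p+\|F_{J'}\|_p^p\lesssim(\eta\lambda/\delta)^{p-2}\big(S(I')+S(J')\big).$$
Each $I'$ and each $J'$ occurs in $\eta^{-1}$ pairs. Therefore
$$T(\eta)\lesssim\eta^{1-p/2}\Big(\frac{\eta\lambda}\delta\Big)^{p-2}\big(S(I)+S(J)\big)=\Big(\frac{\eta\lambda^2}{\delta^2}\Big)^{p/2-1}\big(S(I)+S(J)\big).$$
Since $\eta\lambda^2\le\delta$, the proposition follows. ∎

## 5. Proof of Theorem 2

Given $\epsilon>0$, fix a dyadic $K$ with $K^\epsilon\ge6^p$. Let $m=\lceil\log_K(1/\delta)\rceil$, and for $0\le j\le m$ put
$$\lambda_j=\max(K^{-j},\delta),\qquad X_j=\sum_{H\in\mathcal P_{\lambda_j}([0,1])}\|F_H\|_p^p .$$
Then $X_0=\|\sum_\Delta F_\Delta\|_p^p$ and $X_m=\sum_\Delta\|F_\Delta\|_p^p$.

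For $j<m$, an interval $H$ of length $\lambda_j$ has at most $K$ children of length $\lambda_{j+1}$. At a given point $x$, let $I$ be a child for which $|F_I(x)|$ is largest. This child and its neighbours contribute at most $3|F_I(x)|$ to $|F_H(x)|$. Every other child $J$ satisfies $\operatorname{dist}(I,J)\ge\lambda_{j+1}$ and $|F_J(x)|^p\le|F_I(x)|^{q_1}|F_J(x)|^{q_2}$. Hence, pointwise,
$$|F_H|^p\le6^p\sum_I|F_I|^p+(2K)^p\sum_{\operatorname{dist}(I,J)\ge\lambda_{j+1}}|F_I|^{q_1}|F_J|^{q_2},$$
where $I$ and $J$ run over the children of $H$.

Integrate, apply Proposition 4, and sum over $H$. With $C$ depending only on $n,p,\epsilon$, this gives
$$X_j\le6^pX_{j+1}+C\delta^{1-p/2-\epsilon}X_m\qquad(0\le j<m).$$
Iterating, and using $6^{pm}\le6^pK^{\epsilon(m-1)}\le6^p\delta^{-\epsilon}$, we conclude that
$$X_0\le6^{pm}\big(1+C\delta^{1-p/2-\epsilon}\big)X_m\le6^p(1+C)\,\delta^{1-p/2-2\epsilon}X_m .$$
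This proves Theorem 2, and with it Theorem 1. ∎

## References

[B] J. Bourgain, *Decoupling, exponential sums and the Riemann zeta function*, J. Amer. Math. Soc. 30 (2017), 205–224.

[BD1] J. Bourgain and C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015), 351–389.

[BD2] J. Bourgain and C. Demeter, *Decouplings for surfaces in $\mathbb R^4$*, J. Funct. Anal. 270 (2016); arXiv:1501.07224.

[BDG] J. Bourgain, C. Demeter and L. Guth, *Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three*, Ann. of Math. 184 (2016), 633–682.

[BG] J. Bourgain and L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).

[G] J. Glidewell, *A continuum of small-cap decouplings and exponential sums for the moment curve in $\mathbb R^4$*, arXiv:2605.27065.

[GLYZ] S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, *A short proof of $\ell^2$ decoupling for the moment curve*, Amer. J. Math. 143 (2021); arXiv:1912.09798.

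[GM] L. Guth and D. Maldague, *Small cap decoupling for the moment curve in $\mathbb R^3$*, Anal. PDE 17 (2024), 3551–3588.

[GZ] S. Guo and P. Zorin-Kranich, *Decoupling for moment manifolds associated to Arkhipov–Chubarikov–Karatsuba systems*, Adv. Math. 360 (2020); arXiv:1811.02207.

[J] H. Jung, *A sharp $L^{10}$ decoupling for the twisted cubic*, arXiv preprint, 2020.

[JO] S. Jeong and C. Oh, *Amplitude dependent wave envelope type estimates for moment curves and applications*, arXiv:2611.26581.

[Oh] C. Oh, *Small cap decoupling inequalities: Bilinear methods*, Rev. Mat. Iberoam. 38 (2022), 33–52; arXiv:1911.08722.

[PS] M. Pramanik and A. Seeger, *$L^p$ regularity of averages over curves and bounds for associated maximal operators*, Amer. J. Math. 129 (2007), 61–103.

[W] T. D. Wooley, *Nested efficient congruencing and relatives of Vinogradov's mean value theorem*, Proc. London Math. Soc. 118 (2019), 942–1016.
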